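\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{conjecture}[lemma]{Conjecture}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\vol}{\mathrm{vol}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hess}{Hess}

\title[Four Distinct Principal Curvatures]{On Chern's Conjecture for Closed CMC Hypersurfaces in $\mathbb{S}^{n+1}(1)$ with Four Distinct Principal Curvatures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M^n\hookrightarrow\mathbb S^{n+1}(1)$, $n\ge5$, be a closed immersed
hypersurface whose mean curvature and scalar curvature are both constant.
We show that $M^n$ is isoparametric if it has exactly four distinct
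principal curvatures at every point. This extends Chang's theorem of 1994
from three principal curvatures to four, and for $n\geq5$ it removes the
Dupin hypothesis from a theorem of Miyaoka. We also show that one principal
curvature of constant multiplicity $m$, with $n/2\le m<n$, forces $M^n$ to
be a Clifford torus, however the other principal curvatures behave. The
proofs rest on an algebraic study of the shape operator along the curvature
spheres, a propagation argument for critical points, and Stokes' theorem for
a weighted differential $(n-1)$-form. Nothing is assumed about the higher
power sums or the sign of the scalar curvature.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{From Chern's Conjecture to the Number of Principal Curvatures}

Chern \cite{CdK} asked whether the constant values of the scalar curvature
of closed minimal hypersurfaces in a sphere form a discrete set. Every known
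example is isoparametric, that is, has constant principal curvatures. The
question is therefore usually studied in the following strong form, which
also allows nonzero constant mean curvature (CMC); see \cite{GT}.

\begin{conjecture}[Chern's conjecture, strong CMC form]\label{conj}
A closed hypersurface $M^n\hookrightarrow\mathbb S^{n+1}(1)$ with constant
mean curvature and constant scalar curvature is isoparametric.
\end{conjecture}

The case $n=3$ is due to de Almeida--Brito \cite{AB} and Chang \cite{Ch1}.
For $n\ge4$ the conjecture is open. Without further hypotheses one has gap
theorems for the squared norm $S$ of the second fundamental form. For
instance, Cheng--Li--Wei--Yin \cite{CLWY} recently proved that $S>n$ implies
$S>3n/2$ in the minimal case.

Most classification results prescribe further symmetric functions of the
principal curvatures. Tang--Yan \cite{TY} assume that the power sums
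$f_1,\dots,f_{n-1}$ are constant and that the scalar curvature is
nonnegative. For minimal hypersurfaces in $\mathbb S^5(1)$, He--Xu--Zhao
\cite{HXZ} assume that $f_3$ is constant, while Ge--Liu--Luo--Yan
\cite{GLLY} and Deng--Kou \cite{DK1} assume that the Gauss--Kronecker
curvature is constant. Tao \cite{T} studies minimal hypersurfaces in
$\mathbb S^6(1)$ with constant $f_3$ and $f_4$.

One may instead keep only the two constants of Conjecture~\ref{conj} and
proceed by the number $g$ of distinct principal curvatures. For constant
$g\le2$ the conjecture is elementary. The next case was settled in 1994.

\begin{theorem}[Chang \cite{Ch2}]\label{th:chang}
Conjecture~\ref{conj} holds if $g=3$ at every point.
\end{theorem}

A local version for $g\le3$ and $n\geq4$ was obtained by Chen--Li
\cite{CL}; see also the sequel \cite{CCL}. By M\"unzner \cite{M}, an
isoparametric hypersurface has $g\in\{1,2,3,4,6\}$. The case $g=4$ is the
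richest one, and it contains all the inhomogeneous examples. The closest
earlier result in this case assumes the proper Dupin condition, namely that
the multiplicities are constant and that every principal curvature is
constant along its own leaves.

\begin{theorem}[Miyaoka \cite{Mi}]\label{th:miyaoka}
Conjecture~\ref{conj} holds for proper Dupin hypersurfaces with $g=4$.
\end{theorem}

\subsection{Weighted Forms and the Role of the Multiplicities}

In a principal frame, consider the $(n-1)$-forms
\begin{equation}\label{eq:theta}
\theta_{ab}=\omega_{ab}\wedge *(\omega_a\wedge\omega_b),
\end{equation}
whose sum was integrated by de Almeida and Brito \cite{AB}. The differential
of a weighted sum $\sum w_{ab}\theta_{ab}$ consists of a curvature term and
of terms quadratic in first derivatives. Deng and Kou \cite{DK}, building on
Spruck--Xiao \cite{SX}, used trace-free weights for which these terms have a
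common sign. They treated the most degenerate multiplicity patterns by local
identities and the others by Stokes' theorem.

\begin{theorem}[Deng--Kou \cite{DK}]
Conjecture~\ref{conj} holds for Willmore hypersurfaces of $\mathbb S^5(1)$.
\end{theorem}

In higher dimensions we also separate the multiplicity patterns, and one of
them is treated with a weighted form. For $g=4$, the two constants of
Conjecture~\ref{conj} leave two free functions, and we have no Willmore
equation to remove one of them. Its place is taken by a multiple principal
curvature $\lambda$, which exists as soon as $n\ge5$. The leaves of
$\lambda$ are round spheres, and the inverse of $\lambda-A$, where $A$ is
the shape operator, is an affine function on each of them. These are
classical facts about canal hypersurfaces; see \cite{CR} for background.
We combine them with the constancy of the mean and scalar curvatures.

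\subsection{Main results}

Hypersurfaces are connected and immersed. Our first result places no
restriction on $g$.

\begin{theorem}\label{th:large}
Let $M^n\hookrightarrow\mathbb S^{n+1}(1)$, $n\ge3$, be a closed CMC
hypersurface with constant scalar curvature. Suppose that one principal
curvature has constant multiplicity $m$, where $n/2\le m<n$. Then $M^n$ is
isoparametric.

More precisely, it covers a Clifford torus
$\mathbb S^m(r)\times\mathbb S^{n-m}(\sqrt{1-r^2})$ with $0<r<1$.
\end{theorem}

The last conclusion fails for $m=n/2-1$, because there are isoparametric
hypersurfaces with multiplicities $(1,m,1,m)$. Otsuki's examples \cite{O}
show that the hypothesis on the scalar curvature is needed. Our main theorem
is the following.

\begin{theorem}\label{th:main}
Let $M^n\hookrightarrow\mathbb S^{n+1}(1)$, $n\ge5$, be a closed CMC
hypersurface with constant scalar curvature. If $M^n$ has exactly four
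distinct principal curvatures at every point, then $M^n$ is isoparametric.
\end{theorem}

A minimal isoparametric hypersurface has $S=(g-1)n$. Hence
Theorems~\ref{th:chang} and~\ref{th:main} give:

\begin{corollary}
For $n\ge5$, Conjecture~\ref{conj} holds whenever $g$ is constant and at
most four. If such a hypersurface is minimal, then $S\in\{0,n,2n,3n\}$.
\end{corollary}

As in Chang's theorem, the number $g$ is assumed constant. The case $n=g=4$,
in which every principal curvature is simple, is not settled here.

\vspace{2mm}

Section 2 describes the shape operator along a leaf. Section 3 proves
Theorem~\ref{th:large}. Section 4 determines when four principal curvatures
can vary along a leaf. The rest of the paper is divided by the number of
simple principal curvatures: none in Section 5, one in Section 6, where the
weighted form is used, and two or three in Section 7, which ends with the
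proof of Theorem~\ref{th:main}.

\section{Basic Formulas}

Throughout, $x:M^n\to\mathbb S^{n+1}(1)\subset\R^{n+2}$ is a closed CMC
hypersurface with constant scalar curvature. After passing to a double
cover, it has a unit normal $\nu$ and a volume form $\vol$. Let $A=-d\nu$,
let $h=\langle A\cdot,\cdot\rangle$, and let $\kappa_1,\dots,\kappa_n$ be
the eigenvalues of $A$, with orthonormal eigenvectors $e_1,\dots,e_n$. By
the Gauss equation, both $nH=\tr A$ and $S=\tr A^2$ are constant. By the
Codazzi equation, $\nabla h$ is totally symmetric. The Simons identity
\cite{NS} reads
\begin{equation}\label{eq:simons}
0=|\nabla h|^2+\sum_{a<b}(1+\kappa_a\kappa_b)(\kappa_a-\kappa_b)^2 .
\end{equation}
A CMC hypersurface is real analytic. So is every principal curvature of
constant multiplicity, together with its eigendistribution.

Suppose for the moment that $g$ is constant. Then the distinct principal
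curvatures $\lambda_i$, which we do not order by size, have constant
multiplicities $m_i$ and eigendistributions $E_i$. For sections $Y$ of $E_i$
and $Z$ of $E_j$,
\begin{equation}\label{eq:codazzi}
\nabla h(X,Y,Z)=X(\lambda_i)\langle Y,Z\rangle
+(\lambda_i-\lambda_j)\langle\nabla_XY,Z\rangle .
\end{equation}
For unit vectors $X\in E_i$ and $Y\in E_j$ with $i\ne j$, the Ricci identity
and the second variation formula for an eigenvalue give
\begin{align}
\nabla^2_{Y,Y}h(X,X)-\nabla^2_{X,X}h(Y,Y)
&=(\lambda_i-\lambda_j)(1+\lambda_i\lambda_j),\label{eq:ricci}\\
\nabla^2_{Y,Y}h(X,X)&=\Hess\lambda_i(Y,Y)
-2\sum_{\kappa_c\ne\lambda_i}
\frac{\nabla h(X,Y,e_c)^2}{\lambda_i-\kappa_c}.\label{eq:second}
\end{align}
The constancy of $H$ and $S$ gives
\begin{equation}\label{eq:constraint}
\sum_i m_i\,d\lambda_i=0,\qquad \sum_i m_i\lambda_i\,d\lambda_i=0 .
\end{equation}
In particular, if $g=4$ and two of the $d\lambda_i$ vanish on a vector, then
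all four do.

\vspace{2mm}

Now drop the assumption on $g$, and let $\lambda$ be a principal curvature
of constant multiplicity $m$ with $2\le m<n$. Its eigendistribution $E$ is
integrable and $\lambda$ is constant on the leaves \cite{O,CR}. Put
\[
B=(\lambda-A)^{-1}\ \text{ on }E^\perp,\qquad
F=1+\lambda^2+|B\nabla\lambda|^2 .
\]
We give $E^\perp$ the connection induced by $\nabla$. Then
\begin{equation}\label{eq:dB}
\langle(\nabla_XB)Y,Z\rangle=\nabla h(X,BY,BZ),
\qquad X\in E,\quad Y,Z\in E^\perp .
\end{equation}
Both of the functions
\begin{equation}\label{eq:traces}
\tr B^{-1}=n(\lambda-H),\qquad \tr B^{-2}=n(\lambda-H)^2+S-nH^2
\end{equation}
are constant on each leaf.

\begin{lemma}\label{lem:leaf}
Let $L$ be a leaf of $E$.
\begin{itemize}
\item[(i)] $F$ is constant on $L$, and $x$ maps $L$ isometrically onto a
round sphere $\{x_0+F^{-1/2}\xi:\xi\in\R^{m+1},\ |\xi|=1\}$. The bundle
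$E^\perp|_L$ has a parallel orthonormal frame, in which
\[
B=B(\xi)=\bar B+B_\xi .
\]
Here $\bar B$ and $B_\xi$ are symmetric matrices, $\bar B$ is constant, and
$B_\xi$ is linear in $\xi$.
\item[(ii)] If a local function $\phi$ on $M$ is constant along $E$, then
$B\nabla\phi$ is parallel along $E$.
\item[(iii)] If $d\lambda=0$ at one point of $L$, then $d\lambda=0$ at every
point of $L$, and there
\[
\Hess\lambda(BY,BZ)=\langle(F\bar B-\lambda)Y,Z\rangle,\qquad Y,Z\in E^\perp.
\]
\item[(iv)] Suppose that $\bar B$ is invertible and that $F$ attains its
maximum (respectively, minimum) over $M$ on $L$. Then $d\lambda=0$ on $L$,
and every eigenvalue $t$ of $F\bar B$ satisfies $t(t-\lambda)\le0$
(respectively, $t(t-\lambda)\ge0$).
\end{itemize}
\end{lemma}

\begin{proof}
The map $\Sigma=\nu+\lambda x$ is constant on the leaves. Take a foliated
chart with transverse coordinates $y^a$, so that $\Sigma$ and $\lambda$
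depend only on $y$. The fields
\[
Y_a=(\lambda-A)\partial_a=\partial_a\Sigma-(\partial_a\lambda)x
\]
form a frame of $E^\perp$. The derivative of $Y_a$ in $\R^{n+2}$ along
$X\in E$ is $-(\partial_a\lambda)X$. Hence $Y_a$ is parallel along $E$. Since
$\langle B\nabla\phi,Y_a\rangle=\partial_a\phi$, this proves (ii).

It also shows that
$G_{ab}=\langle Y_a,Y_b\rangle
=\langle\partial_a\Sigma,\partial_b\Sigma\rangle
-\partial_a\lambda\,\partial_b\lambda$
is a metric on the $y$-space, and that $F=1+\lambda^2+|d\lambda|_G^2$. We have
\begin{equation}\label{eq:plane}
\langle x,\Sigma\rangle=\lambda,\qquad
\langle x,\partial_a\Sigma\rangle=\partial_a\lambda .
\end{equation}
Differentiating the second equation gives
\begin{equation}\label{eq:affine}
\langle BY_a,Y_b\rangle=\partial_{ab}\lambda-\langle x,\partial_{ab}\Sigma\rangle .
\end{equation}
Thus $B$ is an affine function of $x$ on each plaque.

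Fix a plaque of $L$ and choose the $y^a$ to be normal coordinates for $G$ at
that plaque. The Christoffel symbols vanish there, and
$|\Sigma|^2=1+\lambda^2$. Therefore
\begin{equation}\label{eq:normal}
\langle\partial_{ab}\Sigma,\partial_c\Sigma\rangle
=\partial_{ab}\lambda\,\partial_c\lambda,\qquad
\langle\partial_{ab}\Sigma,\Sigma\rangle=\lambda\,\partial_{ab}\lambda-G_{ab}.
\end{equation}
The equations \eqref{eq:plane} define an affine $(m+1)$-plane. Its point
nearest to the origin is
\[
x_0=F^{-1}\Big(\lambda\Sigma+\sum_c\partial_c\lambda\,\partial_c\Sigma\Big),
\qquad |x_0|^2=1-F^{-1}.
\]
So $x$ maps $L$ locally isometrically into a sphere of radius $F^{-1/2}$.
As $L$ is complete and $m\ge2$, this map is an isometry. In particular $L$
is simply connected, so the parallel frame and the affine expression extend
to all of $L$. This proves (i).

Evaluating the right side of \eqref{eq:affine} at $x_0$ and using
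\eqref{eq:normal}, we get
\[
T:=F\bar B=\Hess_G\lambda+\lambda G .
\]
This and (ii) prove (iii). Finally, $\nabla^GF=2T(\nabla^G\lambda)$. If $T$
is invertible at a critical point of $F$, then $d\lambda=0$ and
$\Hess_GF=2T(T-\lambda)$ there. This proves (iv).
\end{proof}

We use the notation $B(\xi)=\bar B+B_\xi$ for all $\xi\in\mathbb C^{m+1}$.

\section{A Principal Curvature of Large Multiplicity}

Here $\lambda$ has constant multiplicity $m$ with $2\le m<n$, and $g$ is
arbitrary. The first lemma will be needed again in Section 7.

\begin{lemma}\label{lem:parallel}
If $B$ is parallel along every leaf of $E$, then $\lambda$ is a nonzero
constant and every other principal curvature equals $-1/\lambda$.
\end{lemma}

\begin{proof}
Now $\bar B=B$ is invertible. Let $F$ attain its maximum at $q$ and its
minimum at $p$. By Lemma~\ref{lem:leaf}(iv), all eigenvalues of $B(q)$ have
the sign of $\lambda(q)$. After reversing $\nu$ if necessary, $\lambda(q)>0$
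and $B>0$ on $M$. Thus $\lambda$ is the largest principal curvature.

At $p$ we have $F=1+\lambda^2$. For $\kappa_a\ne\lambda$ and
$t=F/(\lambda-\kappa_a)$, Lemma~\ref{lem:leaf}(iv) gives
\[
0\le t(t-\lambda)=\frac{F\,(1+\lambda\kappa_a)}{(\lambda-\kappa_a)^2}.
\]
If $\kappa_a<0<\kappa_b$, it follows that
$1+\kappa_a\kappa_b\ge1+\lambda\kappa_a\ge0$. So every term of
\eqref{eq:simons} is nonnegative at $p$, and must vanish. Hence all
principal curvatures other than $\lambda$ equal $-1/\lambda$ at $p$.

The Cauchy--Schwarz inequality gives
\[
\frac{mn}{n-m}(\lambda-H)^2\le S-nH^2
\]
on $M$, with equality where the other principal curvatures coincide.
Equality holds at $p$, and $\lambda>H$. Therefore $0<\lambda(q)\le\lambda(p)$,
and $F(q)=1+\lambda(q)^2\le F(p)$. So $F$ is constant, and what was proved at
$p$ holds at every point.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:large}]
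Since $m+1>n-m$, on every leaf the following holds:
\begin{equation}\label{eq:kernel}
\text{for each }v\in\R^{n-m}\text{ there is }\eta\in\R^{m+1}\setminus\{0\}
\text{ with }B_\eta v=0 .
\end{equation}

\noindent\textbf{Step 1: ($B$ is definite).}
Suppose that $B(\xi)v=0$ with $v\ne0$ and $|\xi|\le1$. With $\eta$ as in
\eqref{eq:kernel}, $B$ is singular on the line $\xi+\R\eta$. This line meets
the unit sphere, where $B$ is invertible, a contradiction. So $B(\xi)$ is
invertible on the closed unit ball, and $\bar B$ has the same signature as
$B$. By Lemma~\ref{lem:leaf}(iv), $\bar B$ is definite where $F$ is maximal.
Hence we may assume that, for every leaf, $B(\xi)>0$ on the closed unit ball.

\vspace{2mm}

\noindent\textbf{Step 2: (a line with a fixed kernel).}
Suppose that $B_\xi\not\equiv0$ on some leaf. Let $\mu(\xi)$ be the least
eigenvalue of $\bar B^{-1/2}B_\xi\bar B^{-1/2}$. The set $\{\mu<0\}$ is a
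nonempty open cone. Choose $\xi_*$ in it at which the multiplicity of $\mu$
is least, scaled so that $\mu(\xi_*)=-1$. This multiplicity is constant near
$\xi_*$. So, for $\xi$ near $\xi_*$, the only eigenvalue close to $-1$ is
$\mu(\xi)$.

The matrix $B_*=B(\xi_*)$ is positive semidefinite with kernel $K\ne0$. Take
$0\neq v\in K$ and $\eta$ as in \eqref{eq:kernel}. Then $B_*+yB_\eta$ is
singular for all $y$. For small real $y$ this gives $\mu(\xi_*+y\eta)=-1$,
and so $B_*+yB_\eta\ge0$. Since $y$ may have either sign, $B_\eta K=0$.

\vspace{2mm}

\noindent\textbf{Step 3: (a pole of $\tr B^{-1}$).}
By Step 1, the line $\xi_*+\R\eta$ misses the closed unit ball. Hence
$\xi_*$ and $\eta$ are independent, and the quadratic equation
$(\xi_*+y\eta)\cdot(\xi_*+y\eta)=1$ has a nonreal root $y_0$. Put
$\xi=(1-u)\xi_*+y\eta$ for $(u,y)\in\mathbb C^2$. The conic $\xi\cdot\xi=1$
is the complexification of a great circle of the leaf. It is irreducible and
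passes through $(0,y_0)$. By \eqref{eq:traces}, the rational function
$\tr B(\xi)^{-1}$ is constant on it.

With respect to $K\oplus K^\perp$ we have
\[
B(\xi)=(1-u)B_*+u\bar B+yB_\eta=
\begin{pmatrix}uP&O(u)\\ O(u)&(B_*+yB_\eta)|_{K^\perp}+O(u)\end{pmatrix},
\]
where $P>0$ is the compression of $\bar B$ to $K$. The matrix
$(B_*+y_0B_\eta)|_{K^\perp}$ is invertible, because $B_*>0$ on $K^\perp$ and
$y_0\notin\R$. Consequently
\[
u\tr B(\xi)^{-1}\longrightarrow\tr P^{-1}>0
\qquad\text{as }(u,y)\to(0,y_0),\ u\ne0 .
\]
This contradicts the constancy of $\tr B(\xi)^{-1}$ on the conic.

Thus $B$ is parallel along every leaf. By Lemma~\ref{lem:parallel}, $M^n$ has
two constant principal curvatures, so it covers a Clifford torus \cite{CR}.
\end{proof}

\section{Four Principal Curvatures along a Leaf}

From now on $g=4$ everywhere. In this section $\lambda=\lambda_4$ has
multiplicity $m=m_4\ge2$. For $j=1,2,3$ put
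\[
\delta_j=\lambda-\lambda_j,\qquad \beta_j=1/\delta_j,\qquad
\psi=\beta_1\beta_2\beta_3 .
\]
The $\beta_j$ are the eigenvalues of $B$. The letters $j,k,l$ denote a
permutation of $1,2,3$.

\begin{lemma}\label{lem:vary}
Let $L$ be a leaf of $E_4$ on which some principal curvature is not constant.
\begin{itemize}
\item[(i)] $m_1=m_2=m_3$.
\item[(ii)] On $L$ we have $\psi=\alpha+\gamma\langle\xi,\xi_*\rangle$, with
$\gamma\ne0$ and $|\xi_*|=1$. Each $\lambda_j|_L$ is a function of $\psi$, and
\begin{equation}\label{eq:dlambda}
d\lambda_j=\frac{d\psi}{\psi^2(\lambda_j-\lambda_k)(\lambda_j-\lambda_l)}
\qquad\text{on }TL .
\end{equation}
\item[(iii)] $B_X\ne0$ for some $X\perp\xi_*$.
\end{itemize}
\end{lemma}

\begin{proof}
\textbf{Step 1: (the multiplicities).}
By \eqref{eq:traces}, the map $\delta=(\delta_1,\delta_2,\delta_3)$ sends $L$
onto a nontrivial arc of an ellipse
\[
\sum m_j\delta_j=A_1,\qquad \sum m_j\delta_j^2=A_2>0 .
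\]
Parametrize the ellipse by $\delta_j=c_0+c_jz+\bar c_jz^{-1}$ with $|z|=1$,
and extend these functions to $z\in\mathbb C^*$. Any two of the $\delta_j$
are affine coordinates on the plane of the ellipse. Hence any two of
$c_1,c_2,c_3$ are independent over $\R$, and
$z\mapsto(\delta_j,\delta_k)$ is an injective immersion.

Each $\delta_j$ has two zeros, counted with multiplicity, and the three
functions have no common zero. At a common zero of $\delta_j$ and $\delta_k$,
differentiating the two equations gives $\delta_l'=0$ and
$m_j\delta_j'+m_k\delta_k'=0$. So this zero is simple for both functions, and
$\delta_j$ has a second zero, at which $\delta_k\ne0$.

Consider $p=\tr B=\sum m_j/\delta_j$ as a rational function of $z$. If it is
constant, then every zero of a $\delta_j$ is shared with another of the three
functions. So each pair $\delta_j,\delta_k$ has a common zero. The residue
$m_j/\delta_j'+m_k/\delta_k'$ vanishes there, which gives $m_j=m_k$.

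Suppose that $p$ is not constant. Then $p|_L$ is a nonconstant affine
function, and its level sets are connected because $m\ge2$. As $p$ is
finite-to-one on the ellipse, $\delta$ is constant on these level sets. So
the polynomial function $\det B(\xi)$ on the sphere $L$ depends only on
$p$, and it is therefore a polynomial in $p$. Thus
\[
\delta_1^{-m_1}\delta_2^{-m_2}\delta_3^{-m_3}=R(p)
\]
identically in $z$, where $R$ is a polynomial of some degree $N$. Compare the
orders of the poles. A zero of $\delta_j$ alone gives $N=m_j$. A common zero
of $\delta_j$ and $\delta_k$ gives $N=m_j+m_k$. If there are no common zeros,
then all $m_j$ equal $N$. If $\delta_j$ and $\delta_k$ have a common zero,
then $N>m_j,m_k$, so each of them shares its second zero with $\delta_l$.
Hence $m_j+m_k=m_j+m_l=m_k+m_l$. This proves (i).

\vspace{2mm}

\noindent\textbf{Step 2: ($\psi$ is affine).}
Let $\sigma_1,\sigma_2$ be the first two elementary symmetric functions of
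the $\delta_j$. By (i) and \eqref{eq:traces}, they are polynomials in
$\lambda$ on all of $M$. The coefficient of $\lambda^2$ in $2\sigma_2$ is
$n(n-m_1)/m_1^2\ne0$. Moreover
\[
\tr B=m_1\sigma_2\psi .
\]
Suppose that $\sigma_2$ vanishes on a nonempty open set. Then $\lambda$ is
locally constant there. On a leaf through that set, $\bar B$ is scalar by
Lemma~\ref{lem:leaf}(iii), and $\tr B=0$. So $\bar B=0$ and
$B(-\xi)=-B(\xi)$. Then $\psi$ is odd on that leaf and has a zero, which is
impossible.

Hence $\sigma_2\ne0$ on a dense union of leaves. On these leaves $\psi$ is
affine, so its leafwise Hessian is a multiple of the metric. By continuity
the same is true of the Hessian on $L$. On a round sphere of dimension at
least two, this property characterizes the affine functions. Finally,
\begin{equation}\label{eq:cubic}
\delta_j^3-\sigma_1\delta_j^2+\sigma_2\delta_j=1/\psi ,
\end{equation}
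with $\sigma_1,\sigma_2$ constant on $L$. So $\psi$ determines the
$\lambda_j$ and cannot be constant on $L$. Differentiating \eqref{eq:cubic}
gives \eqref{eq:dlambda}. This proves (ii).

\vspace{2mm}

\noindent\textbf{Step 3: (the transverse part).}
By \eqref{eq:cubic}, $B^3=\psi\,(1-\sigma_1B+\sigma_2B^2)$ on $L$. If (iii)
fails, then $B=\bar B+sB_{\xi_*}$ with $s=\langle\xi,\xi_*\rangle$. The
identity is then polynomial in $s$, so it holds at $s=-\alpha/\gamma$. There
$B$ is real, symmetric and nilpotent, hence zero. Thus
$B=\gamma^{-1}\psi B_{\xi_*}$ on $L$. Since $\tr B^{-2}$ is constant on $L$,
so is $\psi$, contrary to (ii).
\end{proof}

\section{No Simple Principal Curvature}

In this case $M^n$ is proper Dupin, which is the setting of
Theorem~\ref{th:miyaoka}. We give a direct proof that applies to immersions.

\begin{lemma}\label{lem:zero}
If $m_i\ge2$ for all $i$, then $M^n$ is isoparametric.
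\end{lemma}

\begin{proof}
\textbf{Step 1: (critical leaves).}
Let $\lambda$ be any of the four principal curvatures, labelled $\lambda_4$
as in Section 4. Let $L$ be the leaf of $E_4$ through a critical point of
$\lambda$. We claim that all $d\lambda_i$ vanish at every point of $L$.

By Lemma~\ref{lem:leaf}(iii), $d\lambda=0$ along $L$. Also $d\lambda_j$
vanishes on $E_j$. By \eqref{eq:constraint}, all gradients $\nabla\lambda_i$
are therefore tangent to $L$ at the points of $L$. Suppose that they do not
all vanish. Then Lemma~\ref{lem:vary} applies.

Let $Y$ and $Z$ be local sections of $E_j$ and $E_k$. Since $Y(\lambda_j)=0$
identically, \eqref{eq:codazzi} gives, along $L$,
\[
\Hess\lambda_j(Y,Z)=-\langle\nabla_ZY,\nabla\lambda_j\rangle
=\beta_j\,\nabla h(Y,Z,\nabla\lambda_j).
\]
The same formula holds with $k$ in place of $j$. Differentiate
\eqref{eq:constraint}, use $Y(\lambda_i)=0$ along $L$, and eliminate
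$\Hess\lambda_l$. On the pair $(Y,Z)$ we obtain
\[
m(\lambda-\lambda_l)\Hess\lambda+m_1(\lambda_j-\lambda_l)\Hess\lambda_j
+m_1(\lambda_k-\lambda_l)\Hess\lambda_k=0 .
\]
Insert \eqref{eq:dlambda} and
$\beta_j-\beta_k=\beta_j\beta_k(\lambda_j-\lambda_k)$. With $r=m_1/m$, the
result is
\begin{equation}\label{eq:hesslambda}
\Hess\lambda(Y,Z)=-\frac r\psi\,\nabla h(Y,Z,\nabla\psi).
\end{equation}

Put $s=\langle\xi,\xi_*\rangle$. Since $L$ has radius $F^{-1/2}$,
\[
\nabla_{\nabla\psi}B=F\gamma\,(B_{\xi_*}-sB_\xi)
=F\gamma\,(B_{\xi_*}+s\bar B-sB).
\]
Apply \eqref{eq:hesslambda} to $BY$ and $BZ$, and use \eqref{eq:dB} and
Lemma~\ref{lem:leaf}(iii). We find that $\langle C(s)Y,Z\rangle=0$, where
\[
C(s)=\big(\alpha+(1+r)\gamma s\big)\bar B+r\gamma B_{\xi_*}.
\]
This holds for all $j\ne k$, so $C(s)$ commutes with $B(\xi)$.

Take $\xi=s\xi_*\pm\sqrt{1-s^2}\,X$, where $X\perp\xi_*$ is a unit vector and
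$|s|<1$. Subtracting, we see that $B_X$ commutes with $C(s)$ for all such
$s$. Hence $B_X$ commutes with $\bar B$ and with $B_{\xi_*}$, and so it
preserves the eigenspaces of $B(\xi_*)$. But $B_X$ is the derivative of $B$
at $\xi_*$ in the direction $X$. Its diagonal blocks are therefore the scalars
$X(\beta_j)$, which vanish because $d\psi=0$ at $\xi_*$. Thus $B_X=0$ for all
$X\perp\xi_*$, contrary to Lemma~\ref{lem:vary}(iii). The claim follows.

\vspace{2mm}

\noindent\textbf{Step 2: (propagation).}
Let $\mathcal Z$ be the closed set on which all $d\lambda_i$ vanish. By
Step 1, it contains a maximum point of $\lambda_4$, and it contains the leaves
of $E_1,\dots,E_4$ through each of its points. So $\mathcal Z$ is invariant
under the flows of a local principal frame. Compositions of these flows fill
a neighbourhood of any starting point. Hence $\mathcal Z$ is open, and
$\mathcal Z=M$.
\end{proof}

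\section{One Simple Principal Curvature}

\begin{lemma}\label{lem:one}
If $m_1=1$ and $m_2,m_3,m_4\ge2$, then $M^n$ is isoparametric.
\end{lemma}

\begin{proof}
Suppose not. Let $e$ be a local unit section of $E_1$, write $u'=e(u)$, and
let $j,k\in\{2,3,4\}$.

\vspace{2mm}

\noindent\textbf{Step 1: (the forms $\theta_j$).}
By Lemma~\ref{lem:vary}(i), every $\lambda_i$ is constant along
$e^\perp=E_2\oplus E_3\oplus E_4$. So $e^\perp$ is integrable on the nonempty
open set where some $d\lambda_i\ne0$. For $Y\in E_j$ and $Z\in E_k$,
\eqref{eq:codazzi} gives
\[
\langle[Y,Z],e\rangle=
\frac{(\lambda_j-\lambda_k)\,\nabla h(Y,Z,e)}
{(\lambda_j-\lambda_1)(\lambda_k-\lambda_1)} .
\]
Thus the crossing terms $\nabla h(Y,Z,e)$ with $j\ne k$ vanish on an open
set. By analyticity they vanish on $M$. Put
$\Gamma_j=\lambda_j'/(\lambda_j-\lambda_1)$. By \eqref{eq:codazzi},
\[
\nabla_ee=0,\qquad \nabla_Ye=-\Gamma_jY\quad(Y\in E_j),\qquad
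\operatorname{div}e=-\sum_km_k\Gamma_k .
\]
The Riccati equation of the geodesic field $e$ and the Gauss equation give
\begin{equation}\label{eq:riccati}
\Gamma_j'=\Gamma_j^2+1+\lambda_1\lambda_j .
\end{equation}
For $e_a=e$ and $e_b\in E_j$, the form \eqref{eq:theta} equals, up to sign,
\[
\theta_j=\Gamma_j\,\iota_e\vol .
\]
It does not depend on the sign of $e$, so it is defined on all of $M$. By
\eqref{eq:riccati},
\[
d\theta_j=\Big(1+\lambda_1\lambda_j+\Gamma_j^2
-\Gamma_j\sum_km_k\Gamma_k\Big)\vol .
\]

\noindent\textbf{Step 2: (the weights and Stokes' theorem).}
The functions $F_j=1+\lambda_j^2+\Gamma_j^2$ satisfy $F_j'=2\Gamma_jF_j$.
Define
\[
\rho=(F_2F_3)^{-1/2}\prod_kF_k^{m_k/2}>0,\qquad
\Phi=\rho\,(\lambda_2\theta_3-\lambda_3\theta_2).
\]
Then $\rho'=\rho\,(\sum_km_k\Gamma_k-\Gamma_2-\Gamma_3)$. The terms of
$d\Phi$ that are quadratic in the $\Gamma_j$ add up to $\rho\,\vol$ times
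\[
(\lambda_2-\lambda_3)\Gamma_2\Gamma_3+\lambda_2\Gamma_3^2-\lambda_3\Gamma_2^2
-(\Gamma_2+\Gamma_3)(\lambda_2\Gamma_3-\lambda_3\Gamma_2)=0 .
\]
The curvature term is $\rho\,\vol$ times
\[
\lambda_2(1+\lambda_1\lambda_3)-\lambda_3(1+\lambda_1\lambda_2)
=\lambda_2-\lambda_3 .
\]
Stokes' theorem now gives
\[
0=\int_Md\Phi=\int_M\rho\,(\lambda_2-\lambda_3)\,\vol .
\]
This is impossible, because $\lambda_2-\lambda_3$ has no zero.
\end{proof}

\section{Two or Three Simple Principal Curvatures}

\begin{lemma}\label{lem:two}
If $m_1=m_2=1$ and $m_3,m_4\ge2$, then $M^n$ is isoparametric.
\end{lemma}

\begin{proof}
Suppose not. Call a local function \emph{invariant} if it is constant along
$E_3$ and $E_4$. By Lemma~\ref{lem:vary}(i), every $\lambda_i$ is invariant.
Let $e_1,e_2$ be local unit sections of $E_1,E_2$. Define a nondegenerate
bilinear form on $E_1\oplus E_2$ by
\[
\{u,v\}=\frac{u_1v_1}{D_1}+\frac{u_2v_2}{D_2},\qquad
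D_j=(\lambda_3-\lambda_j)(\lambda_4-\lambda_j).
\]
For $X\in E_3$ and $Y\in E_4$, put
$c(X,Y)=\sum_{j=1}^2\nabla h(X,Y,e_j)e_j$. By \eqref{eq:codazzi}, every
invariant function $\phi$ satisfies
\begin{equation}\label{eq:bracket}
0=[X,Y]\phi=(\lambda_3-\lambda_4)\{c(X,Y),\nabla\phi\}.
\end{equation}
For unit $X$ and $Y$ we have
\[
\Hess\lambda_3(Y,Y)=-\langle\nabla_YY,\nabla\lambda_3\rangle
=-\sum_{j=1}^2\frac{e_j(\lambda_3)\,e_j(\lambda_4)}{\lambda_4-\lambda_j},
\]
and similarly for $\Hess\lambda_4(X,X)$. Also $\nabla h(X,Y,\cdot)$ vanishes
on $E_3\oplus E_4$. So \eqref{eq:ricci} and \eqref{eq:second} give
\begin{equation}\label{eq:K34}
1+\lambda_3\lambda_4+\{\nabla\lambda_3,\nabla\lambda_4\}=2\{c(X,Y),c(X,Y)\}.
\end{equation}

\noindent\textbf{Step 1: ($c$ is not identically zero).}
Suppose that $c\equiv0$. By \eqref{eq:codazzi}, the splitting of $E_4^\perp$
into $E_3$ and $E_1\oplus E_2$ is then parallel along each leaf of $E_4$. The
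operator $B$ of $\lambda_4$ has constant eigenvalues on the leaf. So the
trace-free part of its $2\times2$ block is an affine map from
$\mathbb S^{m_4}$ to a plane, with image in a circle. Its linear part has a
kernel, since $m_4+1\ge3$. Therefore its image equals the image of the unit
ball and is convex, hence a single point. Thus $B$ is parallel along every
leaf, and Lemma~\ref{lem:parallel} contradicts $g=4$.

By analyticity, $c\ne0$ on a dense set. We may therefore work on a small open
set $U$ on which $c\ne0$ and some $\nabla\lambda_i\ne0$.

\vspace{2mm}

\noindent\textbf{Step 2: ($\lambda_3\lambda_4=-1$ on $U$).}
By \eqref{eq:bracket}, the values of $c$ at a point of $U$ lie in a line.
Write $c(X,Y)=b(X,Y)c_0$, where $c_0\neq0$ and $b$ is a nonzero real bilinear
form. Since $m_3\ge2$, the form $b$ vanishes on some pair of unit vectors.
The left side of \eqref{eq:K34} does not depend on $X$ and $Y$. So both sides
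vanish, and $\{c_0,c_0\}=0$.

In a nondegenerate plane, a null line is its own orthogonal complement. By
\eqref{eq:bracket}, the gradient of every invariant function is thus a
multiple of $c_0$. In particular $\{\nabla\lambda_3,\nabla\lambda_4\}=0$, and
\eqref{eq:K34} gives $\lambda_3\lambda_4=-1$.

\vspace{2mm}

\noindent\textbf{Step 3: (a differential equation).}
Put $\tau=\lambda_3$ and $\tau_j=e_j(\tau)$. By Step 2 and
\eqref{eq:constraint}, $d\tau\ne0$ on $U$. Every invariant function is locally
a function of $\tau$, and we denote $d/d\tau$ by a dot. As $\nabla\tau$ is
null, $\tau_1\tau_2\ne0$ and
\begin{equation}\label{eq:ratio}
\tau_2^2/\tau_1^2=-D_2/D_1 .
\end{equation}
For $i=3,4$, Lemma~\ref{lem:leaf}(ii) shows that
$\sum_j\tau_j^2/(\lambda_i-\lambda_j)^2$ is constant along $E_i$. Together
with \eqref{eq:ratio}, this implies that $\tau_1$ and $\tau_2$ are invariant.
Let $w=\lambda_1+\lambda_2$. Computing $[e_1,e_2]\tau$ directly and by
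\eqref{eq:codazzi}, we get
\[
\tau_1\dot\tau_2-\tau_2\dot\tau_1
=-\frac{\tau_1\tau_2\,\dot w}{\lambda_1-\lambda_2}.
\]
By \eqref{eq:ratio}, this says that
\begin{equation}\label{eq:ode}
(\lambda_1-\lambda_2)\frac d{d\tau}\log\left|\frac{D_2}{D_1}\right|+2\dot w=0 .
\end{equation}

Let $\ell=\lambda_3+\lambda_4=\tau-\tau^{-1}$. Then
$D_j=(w-\ell)\lambda_j-(1+\lambda_1\lambda_2)$. Here $w\ne\ell$, because
$D_1D_2<0$. Put
\[
r=\frac{1+\lambda_1\lambda_2}{w-\ell},\qquad
q=(\lambda_1-r)(\lambda_2-r)=r^2-\ell r-1\ne0 .
\]
Then $D_2/D_1=(\lambda_2-r)/(\lambda_1-r)$, and \eqref{eq:ode} becomes
\begin{equation}\label{eq:ode2}
(w-2r)\frac{\dot q}q+4\dot r=0 .
\end{equation}

\noindent\textbf{Step 4: (the contradiction).}
Since $H$ and $S$ are constant,
\[
w=nH-m_3\tau+m_4\tau^{-1},\qquad
2\lambda_1\lambda_2=w^2-S+m_3\tau^2+m_4\tau^{-2}.
\]
So $w$, $r$ and $q$ are rational functions of $\tau$. Equation
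\eqref{eq:ode2} holds on an interval, hence identically. As $\tau\to\infty$,
\[
r=-\tfrac12m_3\tau+O(1),\qquad w-2r=O(1),\qquad \dot q/q=O(\tau^{-1}).
\]
The left side of \eqref{eq:ode2} therefore tends to $-2m_3\ne0$, a
contradiction.
\end{proof}

\begin{lemma}\label{lem:three}
The multiplicities $m_1=m_2=m_3=1$, $m_4\ge2$ cannot occur.
\end{lemma}

\begin{proof}
We use the notation of Section 4. Let $L$ be a leaf of $E_4$. If the
principal curvatures are constant on $L$, let $\xi_*$ be any point of $L$.
Otherwise take $\xi_*$ from Lemma~\ref{lem:vary}(ii). In both cases, for a
unit vector $X\perp\xi_*$, the eigenvalues of
\[
\bar B+\cos s\,B_{\xi_*}+\sin s\,B_X
\]
are even functions of $s$ that do not depend on $X$. We claim that $B_X=0$.

Order the eigenvalues at $s=0$ so that $\beta_1>\beta_2>\beta_3$. Let
$x_{jk}$ be the entries of $B_X$ in an orthonormal eigenbasis of $B(\xi_*)$.
They are linear forms on $\xi_*^\perp\cong\R^m$. The first derivatives at
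$s=0$ give $x_{jj}=0$. The second derivatives are
\[
\beta_j''=-(B_{\xi_*})_{jj}+2\sum_{k\ne j}\frac{x_{jk}^2}{\beta_j-\beta_k}.
\]
Hence there are constants $c_1,c_2$ such that
\[
\frac{x_{12}^2}{\beta_1-\beta_2}+\frac{x_{13}^2}{\beta_1-\beta_3}=c_1|X|^2,
\qquad
\frac{x_{23}^2}{\beta_2-\beta_3}-\frac{x_{12}^2}{\beta_1-\beta_2}=c_2|X|^2 .
\]
Since $m\ge2$, each of $x_{12}$ and $x_{23}$ has a nonzero kernel. So
$c_2=0$, and $x_{23}=c_3x_{12}$ with $c_3\ne0$.

If $c_1>0$, then neither $x_{12}$ nor $x_{13}$ is zero, again because
$m\geq2$. Then $\tr B_X^3=6c_3x_{12}^2x_{13}$ is a nonzero product of real
linear forms. On the other hand, $\tr(\bar B+B_X)^3=\tr(\bar B-B_X)^3$ for
$|X|=1$. By homogeneity,
\[
\tr B_X^3=-3|X|^2\tr(\bar B^2B_X).
\]
This is impossible, because $|X|^2$ is irreducible over $\R$. So $c_1=0$, and
the claim is proved.

By Lemma~\ref{lem:vary}(iii), the principal curvatures must be constant on
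$L$. Then $\xi_*$ was arbitrary, so $B$ is parallel along $L$. This holds for
every leaf, and Lemma~\ref{lem:parallel} contradicts $g=4$.
\end{proof}

\subsection{Proof of Theorem \ref{th:main}}

Since $g=4$ everywhere, the multiplicities are constant. Since $n\ge5$, at
most three of them equal one.

\subsubsection*{Case 1} If no principal curvature is simple, then $M^n$ is
isoparametric by Lemma~\ref{lem:zero}.

\subsubsection*{Case 2} If exactly one is simple, the same conclusion is
given by Lemma~\ref{lem:one}.

\subsubsection*{Case 3} If exactly two are simple, it is given by
Lemma~\ref{lem:two}.

\subsubsection*{Case 4} Exactly three simple principal curvatures are
excluded by Lemma~\ref{lem:three}. \qed

\end{document}
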